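\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\sC}{s_{\mathrm C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Scalar curvature, singular volume forms and Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of X.~Yang asserts that a compact Hermitian manifold with
quasi-positive Riemannian scalar curvature has non-pseudo-effective canonical
bundle and Kodaira dimension $-\infty$. We prove it by one integration by
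parts: the Riemannian scalar curvature has non-positive integral against the
volume form of any semi-positive singular metric on the canonical bundle. The
proof uses no Gauduchon metric, no conformal change and no elliptic theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the restriction, found by Yang \cite{Y2}, that the Riemannian
scalar curvature of a Hermitian metric places on the canonical bundle. All
manifolds are connected.

Positivity of the \emph{Chern} scalar curvature $\sC$ forces the plurigenera of
a compact complex manifold to vanish, by the Bochner technique (Kobayashi--Wu
\cite{KW}, Yau \cite{Yau}, Gauduchon \cite{Ga2}). For a non-K\"ahler metric, the
\emph{Riemannian} scalar curvature $s$ differs from $2\sC$ by a torsion term and
a divergence, and the divergence has no sign. Nevertheless the following holds.

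\begin{theorem}[{Yang \cite[Theorem~1.1]{Y2}}]\label{A}
Suppose that the Riemannian scalar curvature $s$ of a compact Hermitian manifold
$(X,J,g)$ is quasi-positive, that is, $s\geq0$ and $s\not\equiv0$. Then $K_X$ is
not pseudo-effective, and $\kappa(X,J)=-\infty$.
\end{theorem}

The proofs known to us all pass through Gauduchon's theorem \cite{Ga1}, which
solves an elliptic equation to produce a conformal metric with
$\p\bp\omega^{n-1}=0$. Yang computes the total Chern scalar curvature of this
metric by a series of conformal change formulas and then applies \cite{Y1}. Zhou
\cite{Zh} gives a shorter computation along the same lines, which also covers a
class of almost Hermitian manifolds. Alternatively, one can bound this total
curvature from below by the Yamabe invariant, as in \cite[Section~4]{Y2} and
\cite[Proposition~4.2]{APSSW}.

We keep the metric $g$ fixed. A singular Hermitian metric $h$ on $K_X$ is the
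same thing as a singular volume form $d\mu_h$ on $X$, and we integrate $s$
against it. Theorem~\ref{A} is an immediate consequence of the resulting
inequality.

\begin{theorem}\label{B}
Let $(X,g)$ be a compact Hermitian manifold with torsion $T$, and let $h$ be a
singular Hermitian metric on $K_X$ with semi-positive curvature current. Then
\begin{equation}\label{main}
\int_X\Big(s+\frac12|T|^2\Big)\,d\mu_h\leq0 .
\end{equation}
\end{theorem}

\noindent The reason is a cancellation. The complex Laplacian of a function need
not have integral zero, and the Gauduchon metric is normally introduced to remove
this defect. But for the function $d\mu_h/dV_g$ the defect is exactly offset by
the divergence term in $s-2\sC$, so there is no need to remove either of them
(Lemma~\ref{div}).

Like the earlier proofs, ours uses the pointwise relation between $s$ and $\sC$,
which is due to Gauduchon \cite{Ga3}. We derive it in full in the Appendix from
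the coordinate formula for the Ricci tensor. The only other tools are the
divergence theorem and the smoothing of plurisubharmonic functions by
convolution. Singular metrics on $K_X$ were used to obstruct positive total
scalar curvature by Heier--Wong \cite{HW} for K\"ahler metrics, and in \cite{Y1}
for Gauduchon metrics. There the curvature current of $h$ is paired with
$\omega^{n-1}$, whereas here $h$ supplies the measure.

The same argument treats the scalar-flat case. For $\kappa(X)\geq0$ this is
\cite[Theorem~1.2]{Y2}, whose proof uses the Calabi--Yau theorem.

\begin{theorem}\label{C}
If a compact Hermitian manifold $(X,g)$ has $s\equiv0$ and $K_X$ is
pseudo-effective, then $g$ is K\"ahler and Ricci-flat.
\end{theorem}

\noindent In Section~\ref{yamabe} we also recover Yang's theorem on the complex
Yamabe number. The examples in Section~\ref{examples} show that \eqref{main} is
sharp. Neither section is needed for the theorems above.

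\section{Preliminaries}

\subsection{Curvature and torsion}
Let $(X,g)$ be a Hermitian manifold of complex dimension $n$, with fundamental
form $\omega=\sq\,g_{i\bar j}dz^i\wedge d\bar z^j$ and Riemannian volume form
$dV$. Repeated indices are summed. Small indices run over $1,\dots,n$, and
capital indices over $1,\dots,n,\bar1,\dots,\bar n$. We write
\[
G=\det(g_{i\bar j}),\qquad \Box f=g^{i\bar j}\p_i\p_{\bar j}f,\qquad
|\p f|^2=g^{i\bar j}\p_if\,\p_{\bar j}f
\]
for a real function $f$. The Chern--Ricci form and its trace are
\[
\Ric(\omega)=-\sq\,\p\bp\log G,\qquad \sC=-\Box\log G .
\]
The torsion has components $T_{ik\bar j}=\p_ig_{k\bar j}-\p_kg_{i\bar j}$, and
$|T|^2=\sum_{i,j,k}|T_{ik\bar j}|^2$ at a point where $g_{i\bar j}=\delta_{ij}$.
It vanishes exactly when $g$ is K\"ahler.

\subsection{The two Laplacians}
Let $\Gamma_{AB}^C$ be the Christoffel symbols of the Levi-Civita connection in
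the coordinates $z^i,\bar z^i$. The Riemannian Laplacian $\Delta=\Div\nabla$ is
the trace of the Hessian, so
$\Delta f=2g^{i\bar j}(\p_i\p_{\bar j}f-\Gamma_{i\bar j}^C\p_Cf)$. That is,
\begin{equation}\label{Z}
2\Box=\Delta+2Z,\qquad\text{where}\quad Z=g^{i\bar j}\Gamma_{i\bar j}^C\,\p_C .
\end{equation}
As $\Box$ and $\Delta$ are globally defined real operators, $Z$ is a globally
defined real vector field. It is zero if $g$ is K\"ahler.

\subsection{Singular metrics and volume forms}\label{sing}
The bundle $K_X$ is \emph{pseudo-effective} if it has a singular Hermitian metric
$h$ with semi-positive curvature current. This means that in each holomorphic
chart
\[
|dz^1\wedge\dots\wedge dz^n|_h^2=e^{-\phi},
\]
with $\phi$ plurisubharmonic and locally integrable. Under a change of
coordinates, $e^\phi$ and $G$ are both multiplied by the squared modulus of the
Jacobian. Hence
\begin{equation}\label{u}
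u=e^\phi/G\qquad\text{and}\qquad d\mu_h=u\,dV
\end{equation}
are globally defined, and $d\mu_h$ does not depend on $g$. Since $\phi$ is locally
bounded above and locally integrable, $u$ is locally bounded and $u>0$ almost
everywhere.

Recall that the convolutions $\phi_\eps$ of $\phi$ with the standard radial
mollifiers are smooth and plurisubharmonic, and decrease pointwise to $\phi$ as
$\eps\downarrow0$ (\cite[Chapter~I, \S5]{Dem}).

\subsection{Kodaira dimension}\label{kod}
For compact $X$, the condition $\kappa(X)=-\infty$ means that
$H^0(X,K_X^{\otimes m})=0$ for all $m\geq1$. A nonzero holomorphic section,
written locally as $F\,(dz^1\wedge\dots\wedge dz^n)^{\otimes m}$, defines a metric
$h$ as above with $\phi=\frac1m\log|F|^2$. So $\kappa(X)=-\infty$ whenever $K_X$
is not pseudo-effective.

\section{The Riemannian scalar curvature and the canonical bundle}

We need two pointwise identities. The first is Gauduchon's relation \cite{Ga3}
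(see also \cite{LY} and \cite[Corollary~3.7]{Y2}), which is proved in the
Appendix.

\begin{lemma}\label{rel}
Every Hermitian metric satisfies
\begin{equation}\label{sc}
s+\frac12|T|^2=2\sC+2\Div Z .
\end{equation}
\end{lemma}

\noindent The second contains the cancellation described in the Introduction.

\begin{lemma}\label{div}
Let $\phi$ be a smooth real function on a holomorphic chart, and let
$u=e^\phi/G$. Then
\begin{equation}\label{key}
\Div(\nabla u+2uZ)=\Big(s+\frac12|T|^2+2\Box\phi+2|\p\log u|^2\Big)u .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Z}, the left side is $2\Box u+2u\Div Z$. Since $\log u=\phi-\log G$,
\[
\Box u=\big(\Box\log u+|\p\log u|^2\big)u=\big(\Box\phi+\sC+|\p\log u|^2\big)u .
\]
Now apply \eqref{sc}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{B}]
Let $u$ be given by \eqref{u}. We claim that for every smooth function
$\chi\geq0$ on $X$,
\begin{equation}\label{weak}
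\int_X\chi\Big(s+\frac12|T|^2\Big)u\,dV\leq\int_X(\Delta\chi-2Z\chi)\,u\,dV .
\end{equation}
The theorem is the case $\chi=1$.

Both sides are linear in $\chi$, so by a partition of unity we may assume that
$\chi$ has compact support in a chart. Near this support put
$u_\eps=e^{\phi_\eps}/G$. As $\Box\phi_\eps\geq0$, Lemma~\ref{div} gives
\[
\Big(s+\frac12|T|^2\Big)u_\eps\leq\Div(\nabla u_\eps+2u_\eps Z).
\]
Multiplying by $\chi$ and integrating by parts, we get \eqref{weak} with $u_\eps$
in place of $u$. No derivative of $u_\eps$ remains, and $u_\eps\downarrow u\geq0$,
so \eqref{weak} follows by dominated convergence.
\end{proof}

\begin{proof}[The proof of Theorem \ref{A}]
If $K_X$ were pseudo-effective, Theorem~\ref{B} would give $\int_Xsu\,dV\leq0$
with $u>0$ almost everywhere. This is impossible, because $s\geq0$ everywhere and
$s>0$ on a nonempty open set. Hence $K_X$ is not pseudo-effective, and
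$\kappa(X,J)=-\infty$ by \S\ref{kod}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{C}]
By \eqref{main} we have $T=0$. Thus $g$ is K\"ahler, $Z=0$, and $\sC=0$ by
\eqref{sc}. Given a smooth real function $f$, apply \eqref{weak} to
$\chi=\max|f|\pm f$ to get $\int_Xu\,\Delta f\,dV=0$. By Weyl's lemma, $u$ agrees
almost everywhere with a harmonic function on $X$, hence with a positive constant.
Therefore $\Ric(\omega)=-\sq\,\p\bp\phi\leq0$. A semi-negative form with zero
trace vanishes, so $\Ric(\omega)=0$.
\end{proof}

\section{The complex Yamabe number}\label{yamabe}

Let $X$ be a compact complex manifold of dimension $n\geq2$. Following \cite{Y2},
put
\[
\lambda_c(X)=\sup_{g\ \mathrm{Hermitian}}\ \inf_{\tilde g\in[g]}\
\mathrm{Vol}(X,\tilde g)^{\frac1n-1}\int_Xs_{\tilde g}\,dV_{\tilde g},
\]
where $[g]$ is the conformal class of $g$. A standard argument (see \cite{LP})
reduces the next result to Theorem~\ref{A}.

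\begin{theorem}[{Yang \cite[Theorem~1.4]{Y2}}]
Assume $\lambda_c(X)>0$. Then $K_X$ is not pseudo-effective and
$\kappa(X)=-\infty$. In the spin case one also has $\widehat A(X)=0$.
\end{theorem}

\begin{proof}
Choose a Hermitian metric $g$ for which the infimum is positive. Let $v>0$ be a
first eigenfunction of the conformal Laplacian $-\frac{2(2n-1)}{n-1}\Delta+s$,
with eigenvalue $\lambda_1$. The Hermitian metric $\tilde g=v^{2/(n-1)}g$ has
scalar curvature $\lambda_1v^{-2/(n-1)}$. Its total scalar curvature is positive,
so $\lambda_1>0$ and Theorem~\ref{A} applies to $\tilde g$. The last assertion
follows from Lichnerowicz's theorem \cite{Li} that $\widehat A$ vanishes on a
compact spin manifold of positive scalar curvature.
\end{proof}

\section{Examples with trivial canonical bundle}\label{examples}

The first example shows that $d\mu_h$ cannot be replaced by $dV$ in \eqref{main}.

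\begin{example}
On a complex torus of dimension $n\geq2$, let $g=e^fg_0$, where
$(g_0)_{i\bar j}=\delta_{ij}$ and $f$ is not constant. Taking $\phi=0$ gives
$d\mu_h=dV_0$. We have
\[
s=-(2n-1)e^{-f}\Big(\Delta_0f+\frac{n-1}2|df|_0^2\Big),\qquad
|T|^2=(n-1)e^{-f}|df|_0^2 .
\]
Integration by parts gives
\[
\int_X\Big(s+\frac12|T|^2\Big)d\mu_h=-n^2\int_Xe^{-f}|df|_0^2\,dV_0<0,
\]
in agreement with \eqref{key} for $u=e^{-nf}$. On the other hand,
\[
\int_Xs\,dV=\frac{(2n-1)(n-1)}2\int_Xe^{(n-1)f}|df|_0^2\,dV_0>0 .
\]
\end{example}

The second shows that the coefficient $\frac12$ cannot be increased.

\begin{example}
On the Iwasawa manifold, let $g$ be the metric with unitary coframe $dz^1$,
$dz^2$, $dz^3-z^1dz^2$. Then $G=1$ and $|T|^2=2$. For $\phi=0$ we have $u=1$, and
integrating \eqref{key} gives equality in \eqref{main}.
\end{example}

\section{Appendix: Comparison of the two scalar curvatures}

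\begin{proof}[The proof of Lemma \ref{rel}]
The symbols $\Gamma_{AB}^C=\frac12g^{CD}(\p_Ag_{BD}+\p_Bg_{AD}-\p_Dg_{AB})$ are
symmetric in $A$ and $B$. Since $g_{ij}=g_{\bar i\bar j}=0$,
\begin{equation}\label{gamma}
\Gamma_{ij}^{\bar k}=0,\qquad
\Gamma_{i\bar j}^{\bar k}=\frac12g^{\ell\bar k}T_{i\ell\bar j}.
\end{equation}
Since $|\det(g_{AB})|=G^2$, we have $\Gamma_{AC}^C=\p_A\log G$ and
$\Div V=G^{-1}\p_C(GV^C)$. The Riemannian Ricci tensor is therefore
\begin{align*}
r_{AB}&=\p_C\Gamma_{AB}^C+\Gamma_{AB}^C\Gamma_{CD}^D-\p_A\Gamma_{BC}^C
-\Gamma_{AD}^C\Gamma_{BC}^D\\
&=G^{-1}\p_C\big(G\,\Gamma_{AB}^C\big)-\p_A\p_B\log G-\Gamma_{AD}^C\Gamma_{BC}^D .
\end{align*}
Take the trace $s=2g^{i\bar j}r_{i\bar j}$, and move $g^{i\bar j}$ inside the
derivative in the first term. This gives
\[
\frac s2=\Div Z+\sC+Q,\qquad
Q=-\Gamma_{i\bar j}^C\,\p_Cg^{i\bar j}-g^{i\bar j}\Gamma_{iD}^C\Gamma_{\bar jC}^D .
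\]
It remains to check that $Q=-\frac14|T|^2$ at a given point, where we may assume
$g_{i\bar j}=\delta_{ij}$. There $\nabla g=0$ reads
$-\p_Cg^{i\bar j}=\Gamma_{Cj}^i+\Gamma_{C\bar i}^{\bar j}$. Splitting the sum over
$D$ into $D=j$ and $D=\bar j$, we find
\[
Q=\sum_{i,j,C}\Big(\Gamma_{i\bar j}^C\Gamma_{Cj}^i
+\Gamma_{i\bar j}^C\Gamma_{C\bar i}^{\bar j}
-\Gamma_{ij}^C\Gamma_{\bar iC}^j
-\Gamma_{i\bar j}^C\Gamma_{\bar iC}^{\bar j}\Big).
\]
The second and fourth terms cancel. As $\Gamma_{ij}^{\bar k}=0$, what is left is
\[
Q=\sum_{i,j,k}\Gamma_{i\bar j}^{\bar k}\Gamma_{\bar kj}^i
+\sum_{i,j,k}\Gamma_{i\bar j}^k\Gamma_{kj}^i
-\sum_{i,j,k}\Gamma_{ij}^k\Gamma_{\bar ik}^j .
\]
Replacing $(i,j,k)$ by $(k,i,j)$ turns the middle sum into the last one, so these
cancel too. Finally, by \eqref{gamma},
\[
\Gamma_{i\bar j}^{\bar k}=\frac12T_{ik\bar j},\qquad
\Gamma_{\bar kj}^i=\overline{\Gamma_{k\bar j}^{\bar i}}
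=-\frac12\overline{T_{ik\bar j}},
\]
so the first sum is $-\frac14|T|^2$.
\end{proof}

\end{document}
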